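# Resistive MHD and Hall-MHD limits of the compressible two-fluid Euler–Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an inviscid plasma of ions and electrons that interact through Maxwell's equations and mutual friction. Acheritogaray, Degond, Frouvelle and Liu formally derived from this model the compressible resistive MHD and Hall-MHD equations. We justify both limits in three dimensions, with a rate, for solutions of any size and on any time interval on which the limit is smooth. The Hall-MHD limit needs no relation between the electron mass and the speed of light. The resistive MHD limit is proved when the inverse speed of light is at most of the order of the ion skin depth, and we show that this condition is necessary for uniform Sobolev estimates. In the collision-dominated range the data need not satisfy Ohm's law or Ampère's law. The main tool is a frequency-localized estimate of Shizuta–Kawashima type for the charge density.

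**Key words.** two-fluid Euler–Maxwell equations, resistive MHD, Hall-MHD, singular limits, frequency localization

**AMS subject classifications.** 35L45, 35B25, 76W05, 76X05

## 1. Introduction and main results

Magnetohydrodynamics (MHD) describes a plasma as one conducting fluid whose current is tied to the fields by Ohm's law. A finer description treats ions and electrons as two fluids, coupled through Maxwell's equations and collisions. Ohm's law is then no longer postulated. It should emerge, together with quasi-neutrality, when the microscopic scales of the plasma are small. The purpose of this paper is to prove that it does.

In the scaling of [1], with the resistivity normalized to one, the two-fluid Euler–Maxwell equations are

$$
\begin{cases}
\partial_tn_\pm+\nabla\cdot(n_\pm u_\pm)=0,\\
m_\pm(\partial_t+u_\pm\cdot\nabla)u_\pm+\nabla h_\pm(n_\pm)=\pm\dfrac1\varepsilon(E+u_\pm\times B)\mp\dfrac{n_\mp}{\varepsilon^2}(u_+-u_-),\\
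\gamma^2\partial_tE-\nabla\times B=-\dfrac1\varepsilon(n_+u_+-n_-u_-),\qquad \partial_tB+\nabla\times E=0,\\
\gamma^2\nabla\cdot E=\dfrac1\varepsilon(n_+-n_-),\qquad\nabla\cdot B=0,
\end{cases}\tag{1.1}
$$

on $\Omega=\mathbb R^3$ or $\Omega=\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. The signs $+$ and $-$ refer to ions and electrons, with densities $n_\pm$, velocities $u_\pm$ and masses $m_+=1$, $m_-=m$. The pressures $p_\pm$ are smooth on $(0,\infty)$ with $p_\pm'>0$, and $h_\pm'(n)=p_\pm'(n)/n$.

There are three parameters in $(0,1]$: the ion skin depth $\varepsilon$, the inverse speed of light $\gamma$, and the mass ratio $m$. We write

$$d=\varepsilon\sqrt m$$

for the electron skin depth. The electron collision frequency is of order $1/d^2$ and the plasma frequency of order $1/(\gamma d)$. We prescribe

$$(n_\pm,u_\pm,E,B)|_{t=0}=(n_{\pm,0},u_{\pm,0},E_0,B_0),\tag{1.2}$$

and always assume that $\inf n_{\pm,0}>0$ and that the data satisfy the last line of (1.1).

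For fixed parameters, (1.1) is symmetrizable hyperbolic. Its large terms, however, are nonlinear. They do not commute with derivatives, so the classical theory of singular limits [16] gives no uniform time of existence.

### 1.1. Singular limit analysis

Set $M_\pm=n_\pm u_\pm$, $M=M_++mM_-$, $\mathcal F_\pm=m_\pm M_\pm\otimes M_\pm/n_\pm+p_\pm(n_\pm)\mathrm{Id}$, and

$$Q=\frac{n_+-n_-}\varepsilon,\qquad J=\frac{M_+-M_-}\varepsilon,\qquad w=\frac{u_+-u_-}\varepsilon=\frac{J-Qu_+}{n_-}.\tag{1.3}$$

The two momentum equations are equivalent to the balance of total momentum and a generalized Ohm's law:

$$\partial_tM+\nabla\cdot(\mathcal F_++\mathcal F_-)=QE+J\times B,\tag{1.4}$$

$$
\begin{aligned}
d^2\partial_tJ+\varepsilon\nabla\cdot(m\mathcal F_+-\mathcal F_-)={}&(mn_++n_-)E+\big(M-(1-m)\varepsilon J\big)\times B\\&-(1+m)(n_+J-QM_+).
\end{aligned}\tag{1.5}
$$

Let $(\varepsilon,\gamma,m)\to(\varepsilon_*,0,m_*)$ with $\varepsilon_*m_*=0$. Formally $Q\to0$, and the limit solves

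$$
\begin{cases}
\partial_tn+\nabla\cdot(nu)=0,\\
(1+m_*)n(\partial_t+u\cdot\nabla)u+\nabla(p_++p_-)(n)=J\times B,\\
\partial_tB+\nabla\times E=0,\qquad\nabla\cdot B=0,\qquad J=\nabla\times B,\\
E+u\times B=J+\dfrac{\varepsilon_*}n\big(J\times B-\nabla p_-(n)\big).
\end{cases}\tag{1.6}
$$

For $\varepsilon_*=0$ this is compressible **resistive MHD**. For $\varepsilon_*>0$ and $m_*=0$ it is compressible resistive **Hall-MHD**. These are the second and fourth regimes of [1, Sect. 2].

### 1.2. Main results

The derivation of (1.6) in [1] is formal, as is the kinetic derivation of Ohm's law in [12]. The rigorous results we know of concern other situations.

- Kawashima and Shizuta [15] and Jiang and Li [13] obtain compressible MHD from a single fluid in which Ohm's law is already assumed.
- Arsénio, Ibrahim and Masmoudi [2] and Peng, Wang and Xu [18] obtain MHD and Hall-MHD from incompressible viscous systems.
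- Peng and Wang [17] start from the compressible viscous two-fluid system, for prepared data, and reach the Navier–Stokes equations.
- Without friction, Besse and Cheverry [5, 6] study limits near a constant state, which lead to incompressible extended MHD, and Burby [8] constructs a formal slow manifold.

See also [11] for small global solutions at fixed parameters, and [9, 19, 22] for limits of the one-fluid system. To our knowledge, neither limit in Sect. 1.1 has been proved for (1.1).

Our starting point is the method of Xu [22] for the damped one-fluid system. He localizes in frequency, adds a Shizuta–Kawashima cross term [21], and uses Gauss's law to turn the electric force into a coercive term, while tracking two independent parameters. In (1.1) friction damps only the relative velocity, and the limit retains undamped motions, so no such method can control the densities. We show that it does control their *difference* divided by $\varepsilon$. This is the quantity needed to close the energy estimate. No estimate from [22] is used.

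Fix an integer $N\ge4$ and a constant field $\bar B$. Put $Z=d^2\partial_t$ and

$$W=\big(n_+-1,\ n_--1,\ M_+,\ \sqrt m\,M_-,\ \gamma E,\ B-\bar B\big),$$

$$
\mathcal E=\|W\|_{H^N}+\frac1d\sum_{k=1}^N\|Z^kW\|_{H^{N-k}},\qquad
\mathcal D=\|(J,Q)\|_{H^N}+\frac1d\sum_{k=1}^N\|Z^k(J,Q)\|_{H^{N-k}}.
$$

At $t=0$, time derivatives are computed from (1.1). *Smooth* means of class $H^\infty$ for data and $C^\infty([0,T];H^\infty)$ for solutions, after the constant state $(n,u,E,B)=(1,0,0,\bar B)$ is subtracted.

Let $\varepsilon_*,m_*\in[0,1]$ with $\varepsilon_*m_*=0$. Let $(n^*,u^*,B^*)$ be a smooth solution of (1.6) on $[0,T]$, of any size, with $\inf n^*>0$, electric field $E^*$ and current $J^*$. Define

$$\delta=\gamma^2+|\varepsilon-\varepsilon_*|+|m-m_*|,$$

$$\mathfrak e_0=\|(n_{\pm,0}-n^*_0,\ u_{+,0}-u_0^*,\ B_0-B_0^*)\|_{L^2}+\gamma\|E_0-E_0^*\|_{L^2}+d\|J_0-J_0^*\|_{L^2}.$$

**Theorem 1.1 (Uniform existence and convergence).** *Let $K,L\ge1$. There are $\delta_0,C>0$, independent of $(\varepsilon,\gamma,m)$, with the following property. Suppose that*

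$$\gamma\le L\varepsilon,\tag{1.7}$$

*and that the data are smooth, with $\mathcal E(0)\le K$ and $\delta+\mathfrak e_0\le\delta_0$. Then (1.1)–(1.2) has a unique smooth solution on $[0,T]$, and*

$$\sup_{[0,T]}\mathcal E+\|\mathcal D\|_{L^2(0,T)}\le C,\tag{1.8}$$

$$\|(n_\pm-n^*,\ u_+-u^*,\ B-B^*)\|_{L^\infty_TL^2}+\|J-J^*\|_{L^2_TL^2}\le C(\delta+\mathfrak e_0).\tag{1.9}$$

The next theorem describes data to which this applies.

**Theorem 1.2 (Admissible data).** *Let $K,L\ge1$.*

*(i) Suppose that $d\le L\gamma$, $n_{\pm,0}\ge1/K$ and $\|W_0\|_{H^N}+\|(E_0,J_0)\|_{H^{N-1}}\le K$. Then $\mathcal E(0)\le C(K,L)$.*

*(ii) There is $K_0$ such that, for all parameters satisfying (1.7) with $\delta$ small enough, there exist smooth data with $\mathcal E(0)\le K_0$ and $\mathfrak e_0\le K_0\delta$.*

**Corollary 1.3 (The two limits).** *Let $(\varepsilon,\gamma,m)\to(\varepsilon_*,0,m_*)$, and assume $\gamma=O(\varepsilon)$ if $\varepsilon_*=0$. Then $(n^*,u^*,B^*)$ is the limit on $[0,T]$ of exact solutions of (1.1), with error $O(\delta)$ in the norms of (1.9).*

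*If moreover $d=O(\gamma)$, one may take $(n_+,u_+,B)=(n^*,u^*,B^*)$ at $t=0$ and any fixed $E_0,J_0\in H^\infty$. The error is then $O(\gamma+\delta)$.*

*In both cases, for $1\le s<N$, the convergence of $(n_\pm,u_+,B)$ holds in $C([0,T];H^s)$, that of $J$ in $L^2_TH^s$, and that of $E$ in $L^2_TH^{s-1}$.*

*Remark 1.1.* In the Hall-MHD limit, (1.7) holds automatically, so $m$ and $\gamma$ may tend to zero at unrelated speeds. In the resistive MHD limit the mass ratio may be fixed or tend to zero. The condition $d=O(\gamma)$ says that the plasma frequency is at most of the order of the collision frequency. In that range the data may violate Ohm's law and Ampère's law $J=\nabla\times B$ by an amount of order one.

Nothing in the formal derivation suggests (1.7). Our last result shows that it cannot be relaxed. Write $z=x_3$ and $\mathbf f_1=(\cos z,-\sin z,0)$. Then $n^*=1$, $u^*=0$, $B^*=E^*=J^*=e^{-t}\mathbf f_1$ is a global solution of (1.6) on $\mathbb T^3$.

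**Theorem 1.4 (Sharpness).** *Let $\Omega=\mathbb T^3$ and $\bar B=0$. Take any sequence of parameters with $\gamma\to0$ and $\gamma/\varepsilon\to\infty$. There are smooth data, with $\mathcal E(0)$ bounded, such that*

$$(n_{\pm,0},u_{\pm,0},B_0,E_0,J_0)\to(1,0,\mathbf f_1,\mathbf f_1,\mathbf f_1)\quad\text{in }H^N,$$

*and yet, for every $T>0$,*

$$\|W\|_{L^\infty_TH^N}+\|J\|_{L^2_TH^N}\to\infty.$$

*The left side is defined to be $\infty$ if the smooth solution does not exist on $[0,T]$.*

*Remark 1.2.* Two questions are left open. Theorem 1.4 excludes uniform bounds when $\gamma\gg\varepsilon$, but not convergence in weaker norms. When $\gamma\ll d$, the hypothesis $\mathcal E(0)\le K$ restricts the initial plasma oscillations, and we do not know whether it can be removed. It is a weighted form of the bounded derivative principle of Browning and Kreiss [7].

Sect. 2 collects the tools. In Sect. 3.1 we reduce differences and derivatives of solutions to one linear system, which is estimated in Sect. 3.2. Theorems 1.1, 1.2 and 1.4 are proved in Sects. 3.3, 3.4 and 3.5.

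**Notations.** The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$ and $D_\pm=\partial_t+u_\pm\cdot\nabla$. Constants $c,C$ never depend on $(\varepsilon,\gamma,m)$. Letters $\Phi_i$ denote smooth functions of $W$ on $\{n_\pm>0\}$ whose derivatives are locally bounded uniformly in the parameters.

## 2. Tools

Let $\Delta_q$, $q\ge-1$, be the nonhomogeneous Littlewood–Paley blocks, so that $\|F\|^2\approx\sum_q\|\Delta_qF\|^2$. The first two lemmas are standard; see [3, Ch. 2] and [16, Ch. 2].

**Lemma 2.1.** *For $q\ge0$ one has $\|\nabla\Delta_qF\|\approx2^q\|\Delta_qF\|$ and*

$$2^q\|[\Delta_q,a]F\|+\|[\Delta_q,a]\nabla F\|\le C\|\nabla a\|_\infty\|F\|.$$

**Lemma 2.2.** *If $s_1,s_2\ge0$ and $s_1+s_2\ge2$, then $\|FH\|\le C\|F\|_{H^{s_1}}\|H\|_{H^{s_2}}$. In particular, if $1\le l\le N$, $|\beta|+|\beta'|\le l$, $|\beta|\le l-1$ and $|\beta'|\le N-1$, then*

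$$\|\partial_x^\beta F\,\partial_x^{\beta'}H\|\le C\|F\|_{H^{l-1}}\|H\|_{H^{N-1}}.\tag{2.1}$$

It follows that $\sum_{k\le s}\|Z^kF\|_{H^{s-k}}$ is an algebra norm for integers $s\ge2$. We use this, and the usual Moser estimates for compositions, without further comment.

The identity $y\,\nabla\cdot y-y\times(\nabla\times y)=\nabla\cdot(y\otimes y-\frac12|y|^2\mathrm{Id})$ gives

$$\Big|\int a\cdot\big(y\,\nabla\cdot y-y\times(\nabla\times y)\big)\Big|\le C\|\nabla a\|_\infty\|y\|^2.\tag{2.2}$$

Finally, we need a splitting of vector fields at the frequency $1/d$. Define

$$\Pi=(1+d^2\nabla\times\nabla\times)^{-1},\qquad\Theta=d^2\nabla\times\Pi.$$

**Lemma 2.3.** *The operator $\Pi$ is self-adjoint, and*

$$y=\Pi y+\nabla\times\Theta y,\qquad\Pi\nabla=\nabla,\qquad\nabla\cdot\Pi y=\nabla\cdot y.$$

*The operators $\Pi$, $d\,\nabla\times\Pi$, $d^{-1}\Theta$ and $\Theta\partial_i$ have norm at most one on $L^2$. Moreover,*

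$$\|[\Pi,u\cdot\nabla]y\|\le C\|\nabla u\|_\infty\|y\|.$$

*Proof.* The operator $\Pi$ is the identity on gradients and $(1-d^2\Delta)^{-1}$ on solenoidal fields. This gives everything but the last estimate.

Let $\mathcal Lp=\nabla(u\cdot p)-u\times(\nabla\times p)$. Then $\mathcal Lp=u\cdot\nabla p+O(|\nabla u||p|)$ and

$$\nabla\times\mathcal Lp=u\cdot\nabla(\nabla\times p)+O(|\nabla u||\nabla\times p|).$$

For $p=\Pi y$ and $p'=\Pi y'$ we have

$$\langle[\Pi,\mathcal L]y,y'\rangle=d^2\langle\mathcal L\,\nabla\times\nabla\times p,p'\rangle-d^2\langle\mathcal Lp,\nabla\times\nabla\times p'\rangle.$$

Up to $O(\|\nabla u\|_\infty\|y\|\|y'\|)$, this equals

$$-d^2\langle\nabla\times p,\nabla\times\mathcal Lp'\rangle-d^2\langle\nabla\times\mathcal Lp,\nabla\times p'\rangle.$$

One integration by parts bounds this expression by the same quantity. ∎

## 3. The proofs of main results

### 3.1. Reformulation and local existence

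To construct data in Sect. 3.4 we allow smooth external forces $(g,\varphi)$. The *forced system* is (1.1) with $\pm g/\varepsilon+\varphi_\pm$ added to the right side of the velocity equations, where $\varphi_+=0$ and $\varphi_-=\varphi$. Its momentum equations are

$$m_\pm\partial_tM_\pm+\nabla\cdot\mathcal F_\pm=\pm\frac1\varepsilon\big(n_\pm(E+g)+M_\pm\times B-n_+J+QM_+\big)+n_\pm\varphi_\pm.\tag{3.1}$$

The fluxes $\mathcal F_\pm$ are smooth functions of $W$, uniformly in the parameters. Also,

$$dJ=\sqrt m\,M_+-\sqrt m\,M_-,\qquad Q=\gamma\nabla\cdot(\gamma E),\qquad(1+m)M_+=M+\sqrt m\,dJ.\tag{3.2}$$

Solving the forced version of (1.5) for $E$ therefore gives

$$E=\Phi_0(W)ZJ+\Phi_1(W)J+\Phi_2(W)\nabla W+\Phi_3(W)W+\Phi_4(W)\varphi-g.\tag{3.3}$$

The following is the theory of Kato and Majda [14, 16]. The divergence constraints are propagated by the equations.

**Proposition 3.1.** *For fixed parameters, smooth data and smooth forces, the forced system has a unique local smooth solution. It continues as long as $\|W\|_{H^N}$ and $\|1/n_\pm\|_\infty$ stay bounded.*

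A *reference flow* is a smooth $(n^*,u^*,E^*,B^*)$ with $\inf n^*>0$ that satisfies the continuity equation, Faraday's law and $\nabla\cdot B^*=0$. For small $\gamma$ it defines a two-fluid state $U^a$ by $(n_+^a,u_+^a,E^a,B^a)=(n^*,u^*,E^*,B^*)$ and

$$Q^a=\gamma^2\nabla\cdot E^*,\quad J^a=\nabla\times B^*-\gamma^2\partial_tE^*,\quad n_-^a=n^*-\varepsilon Q^a,\quad M_-^a=n^*u^*-\varepsilon J^a.$$

This state solves the forced system exactly, with forces

$$
\begin{aligned}
g^a&=\varepsilon(D_+u_++\nabla h_+)-E-u_+\times B+n_-w,\\
\varphi^a&=D_+u_++mD_-u_-+\nabla h_++\nabla h_--w\times B-Qw,
\end{aligned}\tag{3.4}
$$

the right sides being evaluated at $U^a$. By the last formula in (1.3), $U^a$, $w^a$, $g^a$ and $\varphi^a$ depend smoothly on $(\varepsilon,\gamma^2,m)$, including where these vanish. If the reference flow solves (1.6), then $g^a=\varphi^a=0$ at $(\varepsilon_*,0,m_*)$. In that case $(g^a,\varphi^a)=O(\delta)$ in every norm.

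We now introduce the linear system. Its coefficients are functions $n_\pm,a_\pm>0$, $u_\pm$ and $B$, which need not solve any equation. We keep the notation $w=(u_+-u_-)/\varepsilon$ and $Q=(n_+-n_-)/\varepsilon$. The unknowns are $(r_\pm,v_\pm,e,b)$, and we put

$$j=\frac{v_+-v_-}\varepsilon,\qquad X=\frac{r_+-r_-}\varepsilon,\qquad I=\frac{(n_+v_++r_+u_+)-(n_-v_-+r_-u_-)}\varepsilon.$$

The system is

$$
\begin{cases}
\partial_tr_\pm+\nabla\cdot(n_\pm v_\pm+r_\pm u_\pm)=0,\\
m_\pm D_\pm v_\pm+\nabla(a_\pm r_\pm)=\pm\dfrac1\varepsilon\big(e+v_\pm\times B+u_\pm\times b-n_\mp j-r_\mp w+G\big)+f_\pm,\\
\gamma^2\partial_te-\nabla\times b=-I,\qquad\partial_tb+\nabla\times e=0,\\
\gamma^2\nabla\cdot e=X,\qquad\nabla\cdot b=0.
\end{cases}\tag{3.5}
$$

The singular source $G$ is the same for both species. We write

$$\mathcal A=\|(r_\pm,v_+,\sqrt m\,v_-,\gamma e,b)\|,\qquad\mathcal S=\|(G,f_\pm)\|.$$

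For $\alpha=(k,\alpha')$ let $\partial^\alpha=Z^k\partial_x^{\alpha'}$, and let

$$\{F,H\}_\alpha=\partial^\alpha(FH)-F\partial^\alpha H-H\partial^\alpha F,\qquad\mathcal K_\pm=-\nabla\cdot\big(\partial^\alpha\mathcal F_\pm(W)-\mathcal F_\pm'(W)\partial^\alpha W\big).$$

Both expressions vanish if $|\alpha|=1$.

**Lemma 3.2.** *Let $U$ be a smooth solution of the forced system.*

*(i) The difference $(n_\pm-n_\pm^a,u_\pm-u_\pm^a,E-E^a,B-B^a)$ solves (3.5) with coefficients $n_\pm$, $u_\pm^a$, $B$ and $a_\pm=\int_0^1h_\pm'(n_\pm^a+\tau r_\pm)\,\mathrm d\tau$. One has $I=J-J^a$, $\mathcal A\approx\|W-W^a\|$ and*

$$\mathcal S\le C\mathcal A+C\|(g-g^a,\varphi-\varphi^a)\|.$$

*(ii) For $|\alpha|\ge1$, the functions*

$$r_\pm=\partial^\alpha n_\pm,\qquad v_\pm=(\partial^\alpha M_\pm-r_\pm u_\pm)/n_\pm,\qquad e=\partial^\alpha E,\qquad b=\partial^\alpha B$$

*solve (3.5) with coefficients $n_\pm$, $u_\pm$, $B$ and $a_\pm=h_\pm'(n_\pm)$. One has $I=\partial^\alpha J$, $X=\partial^\alpha Q$, $\mathcal A\approx\|\partial^\alpha W\|$ and*

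$$\mathcal S\le C\Big(\mathcal A+\|\partial^\alpha(g,\varphi)\|+\|\mathcal K_\pm\|+\sum_{F,H}\|\{F,H\}_\alpha\|\Big).\tag{3.6}$$

*Here $F$ runs over the components of $(W,Q)$ and $H$ over those of $(W,J,E,g,\varphi)$.*

*The constants depend only on $\|W\|_{W^{1,\infty}}$ and $\|1/n_\pm\|_\infty$, and in (i) on the reference flow.*

*Proof.* For (i), subtract the two systems. This gives $G=g-g^a$ and $f_\pm=\varphi_\pm-\varphi_\pm^a-m_\pm v_\pm\cdot\nabla u_\pm$.

For (ii), only the momentum equations need an argument. The left side of (3.1) equals

$$n_\pm(m_\pm D_\pm u_\pm+\nabla h_\pm)+m_\pm u_\pm(\partial_tn_\pm+\nabla\cdot M_\pm),$$

and its right side is $n_\pm$ times that of the velocity equation. Both $U$ and $\partial^\alpha U$ satisfy the continuity equations. Hence the linearization of (3.1) at $U$ is $n_\pm$ times the linearization of the velocity equation.

Applying $\partial^\alpha$ to (3.1) gives this linearization plus the remainder $\pm\mathcal G_\pm/\varepsilon+\mathcal K_\pm+\{n_\pm,\varphi_\pm\}_\alpha$, where

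$$\mathcal G_\pm=\{n_\pm,E+g\}_\alpha+\{M_\pm,B\}^\times_\alpha-\{n_+,J\}_\alpha+\{Q,M_+\}_\alpha.$$

The superscript $\times$ indicates a cross product. Take $G=\partial^\alpha g+\mathcal G_+/n_+$. The electron equation then retains the extra term

$$\frac1\varepsilon\Big(\frac{\mathcal G_+}{n_+}-\frac{\mathcal G_-}{n_-}\Big)=\frac1{n_-}\Big(\{Q,E+g\}_\alpha+\{J,B\}^\times_\alpha-\frac{Q\,\mathcal G_+}{n_+}\Big),$$

which is not singular. We put this term, the other nonsingular remainders, $\partial^\alpha\varphi_\pm$ and $-m_\pm v_\pm\cdot\nabla u_\pm$ into $f_\pm$. ∎

### 3.2. Uniform estimate for the linear system

Define

$$\Lambda=1+\|w\|_{W^{1,\infty}}+\|\partial_t(n_\pm,a_\pm)\|_\infty,\qquad\Lambda'=d\|\partial_tw\|_\infty+\gamma\|\partial_tu_+\|_\infty.$$

These are controlled only after integration in time, because of initial layers.

**Proposition 3.3.** *Given $K,L\ge1$, there are $c_0,C>0$ with the following property. Assume (1.7) and, on $[t_1,t_2]$,*

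$$\|(n_\pm,a_\pm,u_+,B)\|_{W^{1,\infty}}+\|(n_\pm^{-1},a_\pm^{-1},Q)\|_\infty\le K,\qquad\int_{t_1}^{t_2}(\Lambda^2+\Lambda')\le K,\tag{3.7}$$

$$\gamma+d\|w\|_\infty\le c_0.\tag{3.8}$$

*Then every smooth solution of (3.5) satisfies*

$$\sup_{[t_1,t_2]}\mathcal A^2+\int_{t_1}^{t_2}\|(j,X,I)\|^2\le C\Big(\mathcal A(t_1)^2+\int_{t_1}^{t_2}\mathcal S^2\Big).$$

By Gronwall's lemma, terms of size $C\mathcal A$ may be omitted from $\mathcal S$ when this is applied.

We divide the proof into two lemmas, both under the hypotheses of the proposition. Put $\mathcal N=\Lambda\mathcal A+\mathcal S$ and $I_0=(n_+v_+-n_-v_-)/\varepsilon$. We have

$$I_0=n_-j+Qv_+,\qquad I=I_0+Xu_++r_-w,\qquad\|v_-\|\le\mathcal A+\|j\|,\qquad\|u_-\|_{W^{1,\infty}}\le C\Lambda.\tag{3.9}$$

With $\tilde G=G+u_+\times b-r_-w$ and $\tilde f=f_-+w\times b$, the velocity equations become

$$
\begin{aligned}
D_+v_++\nabla(a_+r_+)&=\tfrac1\varepsilon(e+v_+\times B-n_-j+\tilde G)+f_+,\\
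mD_-v_-+\nabla(a_-r_-)&=-\tfrac1\varepsilon(e+v_-\times B-n_+j+\tilde G)+Xw+\tilde f,
\end{aligned}\tag{3.10}
$$

where $\|(\tilde G,f_+,\tilde f)\|\le C\mathcal N$. The term $Xw$ is the force exerted on a charge fluctuation by the field that drives the current. It is the source of condition (1.7).

**Lemma 3.4.** *If $c_0$ is small, there is a functional $\mathcal H\approx\mathcal A^2$ such that*

$$\frac{\mathrm d\mathcal H}{\mathrm dt}+c\|j\|^2\le C\mathcal R,\qquad\mathcal R=\mathcal N(\mathcal N+\|j\|+\|X\|)+\Lambda'\mathcal A^2.$$

*Proof.* Multiply the continuity equations by $a_\pm r_\pm$, the equations (3.10) by $n_\pm v_\pm$, and Maxwell's equations by $e$ and $b$. The pressure terms cancel. The forces contribute $\langle I_0,e+\tilde G\rangle-\int n_+n_-|j|^2+O(\mathcal R)$, where we used $Xv_-=Xv_+-(r_+-r_-)j$ for the term $Xw$. With

$$\mathcal H_0=\frac12\int\Big(\sum_\pm(a_\pm r_\pm^2+m_\pm n_\pm|v_\pm|^2)+\gamma^2|e|^2+|b|^2\Big)$$

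and $y=r_-w$, we obtain from (3.9)

$$\frac{\mathrm d\mathcal H_0}{\mathrm dt}+\int n_+n_-|j|^2=-\langle Xu_+,e\rangle-\langle y,e\rangle+O(\mathcal R).\tag{3.11}$$

The energy controls only $\gamma e$, so both terms on the right must be transformed.

*The term $\langle Xu_+,e\rangle$.* Gauss's law, (2.2) and Faraday's law give

$$-\langle Xu_+,e\rangle=\gamma^2\int u_+\cdot(e\times\partial_tb)+O(\mathcal A^2).$$

Integrate by parts in time, insert $\gamma^2\partial_te=\nabla\times b-I$, and apply (2.2) to $b$. Since $\|I\|\le C(\mathcal N+\|j\|+\|X\|)$,

$$-\langle Xu_+,e\rangle=\frac{\mathrm d}{\mathrm dt}\,\gamma^2\!\int u_+\cdot(e\times b)+O(\mathcal R).$$

*The term $\langle y,e\rangle$.* By Lemma 2.3 and Faraday's law,

$$\langle y,e\rangle=\langle\Pi y,e\rangle-\frac{\mathrm d}{\mathrm dt}\langle\Theta y,b\rangle+\langle\Theta\partial_ty,b\rangle.$$

Here $\partial_ty=r_-\partial_tw-w\nabla\cdot(n_-v_-+r_-u_-)$. The bounds on $\Theta$ and $\Theta\partial_i$ give

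$$\|\Theta\partial_ty\|\le C\Lambda'\mathcal A+C\Lambda(\mathcal N+\|j\|),$$

so the last term is $O(\mathcal R)$.

The second equation in (3.10) gives

$$e=-\varepsilon mD_-v_--\varepsilon\nabla(a_-r_-)+O_{L^2}(\mathcal N+\|j\|).$$

Since $\Pi\nabla=\nabla$, the gradient contributes $\varepsilon\langle r_-w,\nabla(a_-r_-)\rangle=O(\Lambda\mathcal A^2)$. Next, $\|y\|\le\Lambda\mathcal A$ and $\varepsilon m\|v_-\|\le d\mathcal A$. The commutator estimate in Lemma 2.3 therefore yields

$$\langle\Pi y,e\rangle=-\varepsilon m\frac{\mathrm d}{\mathrm dt}\langle\Pi y,v_-\rangle+\varepsilon m\langle D_-y,\Pi v_-\rangle+O(\mathcal R).$$

We have

$$D_-y=-n_-w\,\nabla\cdot v_-+r_-D_-w-w\,(v_-\cdot\nabla n_-+r_-\nabla\cdot u_-).$$

All terms but the first contribute $O(\mathcal R)$. For the first, use $\nabla\cdot v_-=\nabla\cdot\Pi v_-$, apply (2.2) to $\Pi v_-$, and recall that $\|\nabla\times\Pi v_-\|\le\|v_-\|/d$. This gives

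$$\varepsilon m\,|\langle n_-w\,\nabla\cdot v_-,\Pi v_-\rangle|\le C\Lambda\sqrt m\,\|v_-\|^2\le C\Lambda\mathcal A(\mathcal A+\|j\|).$$

The inequality of the lemma thus holds for

$$\mathcal H=\mathcal H_0-\gamma^2\int u_+\cdot(e\times b)-\langle\Theta y,b\rangle-\varepsilon m\langle\Pi y,v_-\rangle.$$

The three corrections are at most $C(\gamma+d\|w\|_\infty)\mathcal A^2$. By (3.8), $\mathcal H\approx\mathcal A^2$. ∎

It remains to control $X$. The energy gives only $\|X\|\le C\mathcal A/\varepsilon$. The next lemma removes the factor $1/\varepsilon$ after integration in time. One compensating term is not enough here, and we use a chain of them, as in the Kalman-type construction of [4].

**Lemma 3.5.** *For $t\in[t_1,t_2]$,*

$$\int_{t_1}^t\|X\|^2\le C\sup_{[t_1,t]}\mathcal A^2+C\int_{t_1}^t(\mathcal N^2+\|j\|^2).$$

*Proof.* **Step 1: a reduced system.** Let $D=D_+$ and $\mathcal N'=\mathcal N+\|j\|$. Write $F\equiv F'$ if

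$$F-F'=\varepsilon^{-1}\Psi_0+\varepsilon\nabla\cdot\Psi_1,\qquad\|(\Psi_0,\Psi_1)\|\le C\mathcal N'.$$

This relation is preserved under multiplication by functions bounded in $W^{1,\infty}$. Since $D_-=D-\varepsilon w\cdot\nabla$, (3.10) gives

$$m_\pm Dv_\pm+a_\pm\nabla r_\pm\equiv\pm e/\varepsilon.$$

Set $\kappa=1/a_++1/a_-$, $\beta=1/a_+-m/a_-$, and

$$V=\frac{v_+}{a_+}-\frac{mv_-}{a_-}=\beta v_++\frac{\varepsilon m}{a_-}j,\qquad Y=m(v_+-v_-)=\varepsilon mj,\qquad R=\beta r_+.$$

Then $\|(V,Y,R,\varepsilon X)\|\le C\mathcal A$. We combine the two velocity equations, using $ma_+-a_-=-a_+a_-\beta$, and use the continuity equations. The result is

$$
\begin{aligned}
DV+\varepsilon\nabla X&\equiv\kappa e/\varepsilon,\\
DY-a_+a_-\nabla R+\varepsilon a_-\nabla X&\equiv(1+m)e/\varepsilon,\\
DR+n_+\nabla\cdot V&\equiv0,\\
DX&=-\nabla\cdot(I_0+r_-w)-X\nabla\cdot u_+.
\end{aligned}\tag{3.12}
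$$

**Step 2: frequency localization.** Let $q\ge q_0\ge0$, write $F_q=\Delta_qF$, and put

$$\sigma_q=\varepsilon2^q+\frac1{\varepsilon\gamma^22^q},\qquad\omega_q=\frac1{\varepsilon\sigma_q}=\frac\gamma\varepsilon\,\frac{\varepsilon\gamma2^q}{1+(\varepsilon\gamma2^q)^2}.$$

By (1.7), $\sum_q\omega_q\le CL$. Define

$$\rho_q=\omega_q\mathcal N'+2^{-q}\|X\|+\sum_F\|F_q\|,$$

where $F$ runs over $j$, $I_0+r_-w$, $\gamma^2\nabla\kappa\cdot e$ and the three functions $\Psi_1$ arising in (3.12). Each of these has norm at most $C\mathcal N'$, so

$$\sum_{q\ge q_0}\rho_q^2\le C\mathcal N'^2+C4^{-q_0}\|X\|^2.\tag{3.13}$$

Apply $\Delta_q$ to (3.12). By Lemma 2.1, the commutators in the first three equations are $O(\mathcal A)$. Also $\varepsilon^{-1}\mathcal N'\le\sigma_q\rho_q$ and $\varepsilon2^q\le\sigma_q$. Hence, with errors measured in $L^2$,

$$
\begin{aligned}
DV_q+\varepsilon\nabla X_q&=\varepsilon^{-1}(\kappa e)_q+O(\sigma_q\rho_q),\\
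DY_q-a_+a_-\nabla R_q+\varepsilon a_-\nabla X_q&=\varepsilon^{-1}(1+m)e_q+O(\sigma_q\rho_q),\\
DR_q+n_+\nabla\cdot V_q&=O(\sigma_q\rho_q),\\
DX_q&=O(2^q\rho_q).
\end{aligned}
$$

The electric field will be tested only against gradients. Gauss's law and Lemma 2.1 give

$$\frac1\varepsilon\nabla\cdot e_q=\frac{X_q}{\varepsilon\gamma^2},\qquad\frac1\varepsilon\nabla\cdot(\kappa e)_q=\frac{\kappa X_q+O(\rho_q)}{\varepsilon\gamma^2},\qquad\frac1{\varepsilon\gamma^2}\le2^q\sigma_q.$$

**Step 3: the compensating functional.** For $F\in\{V,Y\}$ and $H\in\{X,R\}$,

$$\frac{\mathrm d}{\mathrm dt}\langle F_q,\nabla H_q\rangle=\langle DF_q,\nabla H_q\rangle-\langle\nabla\cdot F_q,DH_q\rangle+O(\mathcal A\|\nabla H_q\|).$$

Put

$$\xi_1=\|X_q\|,\qquad\xi_2=\|\nabla R_q\|/\sigma_q,\qquad\xi_3=\|\nabla\cdot V_q\|/\sigma_q.$$

Note that $\|\nabla\cdot Y_q\|\le C\varepsilon2^q\|j_q\|\le C\sigma_q\rho_q$, and that

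$$\varepsilon\|\nabla X_q\|^2+\frac{\langle\kappa X_q,X_q\rangle}{\varepsilon\gamma^2}\ge c\,2^q\sigma_q\,\xi_1^2.$$

The localized equations therefore give

$$
\begin{aligned}
\frac1{2^q\sigma_q}\frac{\mathrm d}{\mathrm dt}\langle V_q,\nabla X_q\rangle&\le-c\xi_1^2+C\rho_q(\xi_1+\xi_3),\\
\frac1{\sigma_q^2}\frac{\mathrm d}{\mathrm dt}\langle Y_q,\nabla R_q\rangle&\ge c\xi_2^2-C(\xi_1+\rho_q)\xi_2-C\rho_q(\xi_3+\rho_q),\\
\frac1{\sigma_q^2}\frac{\mathrm d}{\mathrm dt}\langle V_q,\nabla R_q\rangle&\ge c\xi_3^2-C(\xi_1+\rho_q)\xi_2-C\rho_q\xi_3.
\end{aligned}
$$

The sum of the last two right sides is at least $c(\xi_2^2+\xi_3^2)-C(\xi_1^2+\rho_q^2)$. So, for a small fixed $\vartheta>0$, the functional

$$\mathcal I_q=\frac{\langle V_q,\nabla X_q\rangle}{2^q\sigma_q}-\vartheta\,\frac{\langle V_q+Y_q,\nabla R_q\rangle}{\sigma_q^2}$$

satisfies

$$\frac{\mathrm d\mathcal I_q}{\mathrm dt}+c\|X_q\|^2\le C\rho_q^2,\qquad|\mathcal I_q|\le C\Big(\frac1{\varepsilon\sigma_q}+\frac{2^q}{\sigma_q^2}\Big)\mathcal A^2\le C\omega_q\mathcal A^2.$$

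Integrate in time, sum over $q\ge q_0$ and use (3.13). For $q<q_0$, Gauss's law gives $\|X_q\|\le C2^{q_0}\mathcal A$. Choosing $q_0$ large, depending only on $K$ and $L$, absorbs the term $4^{-q_0}\|X\|^2$. ∎

*Proof of Proposition 3.3.* Integrating Lemma 3.4 gives, for any $\vartheta>0$,

$$\sup_{[t_1,t]}\mathcal A^2+\int_{t_1}^t\|j\|^2\le C\mathcal A(t_1)^2+C_\vartheta\int_{t_1}^t(\mathcal N^2+\Lambda'\mathcal A^2)+\vartheta\int_{t_1}^t\|X\|^2.$$

Insert Lemma 3.5 and choose $\vartheta$ small. Since $\mathcal N^2\le2\Lambda^2\mathcal A^2+2\mathcal S^2$, Gronwall's lemma and (3.7) give the bounds for $\mathcal A$ and $j$. Those for $X$ and $I$ follow from Lemma 3.5 and (3.9). ∎

### 3.3. Uniform existence and convergence

**Proposition 3.6.** *Fix a reference flow on $[0,T]$ and $K,L\ge1$. There are $\delta_1,C>0$ with the following property. Assume (1.7) and*

$$\mathcal E(0)\le K,\qquad\sum_{k\le N}\|\partial_t^k(g,\varphi)\|_{L^\infty_TH^N}\le K,\qquad\gamma+d+\varkappa\le\delta_1,$$

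*where $\varkappa=\|W_0-W^a(0)\|+\|(g-g^a,\varphi-\varphi^a)\|_{L^\infty_TL^2}$. Then the smooth solution of the forced system exists on $[0,T]$, satisfies (1.8), and obeys*

$$\|W-W^a\|_{L^\infty_TL^2}+\|J-J^a\|_{L^2_TL^2}\le C\varkappa.\tag{3.14}$$

*Proof.* Let $K'>K$ be a constant to be chosen. Suppose that on $[0,T']\subset[0,T]$,

$$\sup\mathcal E+\|\mathcal D\|_{L^2(0,T')}\le K',\qquad n_\pm\ge\tfrac12\inf n^*.\tag{3.15}$$

By interpolation at $t=0$, this holds for small $T'$ if $\delta_1$ is small. All time norms below are taken on $[0,T']$.

We write $C_*$ for constants independent of $K'$, and $C'$ for constants that may depend on it. We write $o(1)$ for quantities that tend to zero with $\delta_1$ when $K'$ is fixed, uniformly in everything else. We shall improve the first bound in (3.15) to $C_*$.

By (3.15), (3.2) and (3.3), each factor carrying $Z$ is of order $d$. Precisely, for $k\ge1$ and nonnegative Sobolev indices,

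$$
\begin{aligned}
\|Z^kW\|_{H^{N-k}}+\|Z^k(Q,g,\varphi)\|_{H^{N-1-k}}&\le C'd,\\
\|Z^kJ\|_{H^{N-k}}+\|Z^kE\|_{H^{N-1-k}}&\le C'd\,(1+\mathcal D).
\end{aligned}\tag{3.16}
$$

**Step 1: lower norms.** Since $M_-=M_+-\varepsilon J$, the function $\partial_tn_\pm=-\nabla\cdot M_\pm$ is bounded by $C'$ in $L^2L^\infty$. The coefficients in Lemma 3.2(i) therefore satisfy (3.7) with a constant $C'$. They satisfy (3.8) because $w^a$ is bounded. Proposition 3.3 gives (3.14) on $[0,T']$ with a constant $C'$.

Interpolation with (3.15) yields

$$\|W-W^a\|_{L^\infty H^{N-1}}+\|J-J^a\|_{L^2H^{N-1}}=o(1).$$

Consequently $n_\pm\ge\frac34\inf n^*$ and, by (3.2),

$$\|W\|_{L^\infty H^{N-1}}+\|J\|_{L^2H^{N-1}}\le C_*,\qquad\|Q\|_{L^\infty H^{N-1}}+d\|w\|_{L^\infty L^\infty}=o(1).\tag{3.17}$$

Formula (3.3) now gives

$$\|E\|_{H^{s}}\le C_*\big(1+\|(J,ZJ)\|_{H^{N-1}}+\|W\|_{H^{s+1}}\big),\qquad s\le N-1.\tag{3.18}$$

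Since $\|ZJ\|_{L^2H^{N-1}}\le dK'=o(1)$, we get $\|E\|_{L^2H^{N-2}}\le C_*$.

**Step 2: the initial layer.** We show that the coefficients in Lemma 3.2(ii) satisfy (3.7) with a constant $C_*$. The ion equation and (1.7) give

$$\gamma\|\partial_tu_+\|_\infty\le C_*(1+\|(E,J)\|_{H^2}).$$

By Step 1, only $d\,\partial_tw$ remains to be considered. Differentiate $w=(J-Qu_+)/n_-$ and use $\partial_tQ=-\nabla\cdot J$ and (3.17) to get

$$\|d\,\partial_tw\|_{L^1L^\infty}\le C_*\|d\,\partial_tJ\|_{L^1L^\infty}+o(1).\tag{3.19}$$

The right side is at most $C'$, so Proposition 3.3 already applies with constants $C'$. For $\alpha=(1,0)$ it gives, for every $t_1\in[0,T']$,

$$\int_{t_1}^{T'}\|d\,\partial_tJ\|^2\le C'\big(\|d\,\partial_tW(t_1)\|^2+d^2\big).\tag{3.20}$$

The continuity equations, Faraday's law and the forced version of (1.4) bound $\partial_t(n_\pm,B,M)$ by $C'$ in $L^2L^2$. By (3.16), the same is true of $d\,\partial_t(J,E)$. In view of (3.2),

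$$\|d\,\partial_tW\|_{L^2L^2}\le C'\tau,\qquad\tau=\gamma+d.$$

If $T'\ge\tau$, choose $t_1\le\tau$ with $\|d\,\partial_tW(t_1)\|^2\le C'\tau$. Use the Cauchy–Schwarz inequality, with (3.15) on $[0,t_1]$ and (3.20) on $[t_1,T']$. This gives

$$\|d\,\partial_tJ\|_{L^1L^2}\le C'\sqrt\tau.$$

If $T'<\tau$, the same bound follows directly from (3.15). Since $d\,\partial_tJ$ is bounded by $C'$ in $L^2H^3$, interpolation shows that the right side of (3.19) is $o(1)$.

From now on, Proposition 3.3 applies to all derivatives with constants $C_*$.

**Step 3: space derivatives.** Let $\alpha=(0,\alpha')$ with $1\le|\alpha'|\le N$. By (2.1) with $l=N$ and by Moser's estimates,

$$\|\{F,H\}_\alpha\|\le C\|F\|_{H^{N-1}}\|H\|_{H^{N-1}},\qquad\|\mathcal K_\pm\|\le C_*\|W\|_{H^N}.$$

Thus (3.6), (3.17) and (3.18) give

$$\mathcal S\le C_*\big(1+\|(J,ZJ)\|_{H^{N-1}}+\|W\|_{H^N}\big).$$

Proposition 3.3 and Gronwall's lemma, followed by (3.18), yield

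$$\|W\|_{L^\infty H^N}+\|(J,Q)\|_{L^2H^N}+\|E\|_{L^2H^{N-1}}\le C_*.\tag{3.21}$$

In particular, $\Gamma=1+\|J\|_{H^N}+\|E\|_{H^{N-1}}$ is bounded by $C_*$ in $L^2(0,T')$.

**Step 4: time derivatives.** For $0\le l\le N-1$, set

$$\mathcal E_l=\frac1d\sum\|\partial^\alpha W\|,\qquad\mathcal D_l=\frac1d\sum\|\partial^\alpha(J,Q)\|,$$

where the sums run over $\alpha=(k,\alpha')$ with $k\ge1$, $|\alpha'|\le l$ and $|\alpha|\le N$. Put $\mathcal D_{-1}=0$. We claim that for $k\ge1$, $|\alpha'|=l$ and $k+l\le N$,

$$d^{-1}\mathcal S\le C_*\Gamma(1+\mathcal E_l)+C_*\mathcal D_{l-1}+o(1)(1+\mathcal D).\tag{3.22}$$

Expand the terms of (3.6) by Leibniz's rule. Each product contains at most one factor derived from $J$ or $E$. By (3.16) and Lemma 2.2, a product in which two factors carry $Z$ is $O(C'd^2(1+\mathcal D))$. Such products contribute only to the last term of (3.22).

In every other product, one factor carries all of $Z^k$, and the others carry at least one space derivative. This forces $l\ge1$. There are three cases.

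(a) In $\mathcal K_\pm$, the factor with $Z^k$ carries at most $l$ space derivatives, even after the divergence is taken. By Lemma 2.2 and (3.21), these products are bounded by $C_*\|Z^kW\|_{H^l}\le C_*d\,\mathcal E_l$.

(b) In $\{F,H\}_\alpha$ with $Z^k$ on $F$, (2.1) gives the bound $C\|Z^kF\|_{H^{l-1}}\|H\|_{H^{N-1}}\le C_*d\,\mathcal E_l\Gamma$. For $F=Q$ we used (3.2).

(c) In $\{F,H\}_\alpha$ with $Z^k$ on $H$, (2.1) gives the bound $C_*\|Z^kH\|_{H^{l-1}}$. This is acceptable for $H=W,J,g,\varphi$. For $H=E$, apply $Z^k$ to (3.3) and again separate the products with two factors carrying $Z$. This gives

$$
\begin{aligned}
\|Z^kE\|_{H^{l-1}}\le{}&C_*\|(Z^{k+1}J,Z^kJ)\|_{H^{l-1}}+C_*\Gamma\big(d+\|Z^kW\|_{H^l}\big)\\&+C'd^2(1+\mathcal D).
\end{aligned}
$$

The first term is at most $C_*d\,\mathcal D_{l-1}$, since $(k+1)+(l-1)\le N$.

This proves (3.22). Proposition 3.3 now gives

$$\mathcal E_l(t)^2+\int_0^t\mathcal D_l^2\le C_*+C_*\int_0^t\big(\Gamma^2\mathcal E_l^2+\mathcal D_{l-1}^2\big)+o(1).$$

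By Gronwall's lemma and induction on $l$, we have $\sup\mathcal E_l+\|\mathcal D_l\|_{L^2}\le C_*$ for all $l\le N-1$.

Together with (3.21), this bounds the left side of the first inequality in (3.15) by a constant $C_*$. Choose $K'>\max\{K,C_*\}$, and then $\delta_1$ small. Both inequalities in (3.15) are strictly improved. By Proposition 3.1 and continuity, they hold with $T'=T$. Step 1 gives (3.14). ∎

*Proof of Theorem 1.1.* Take the solution of (1.6) as the reference flow, and $g=\varphi=0$. By (3.2) and the discussion after (3.4), $\varkappa\le C(\delta+\mathfrak e_0)$. Since $\varepsilon_*m_*=0$, we have $d^2\le\delta$, and so $\gamma+d\le2\sqrt\delta$. Proposition 3.6 applies. Finally, $n_-^a-n^*$ and $J^a-J^*$ are $O(\gamma^2)$, so (3.14) implies (1.9). ∎

### 3.4. Admissible data

*Proof of Theorem 1.2(i).* Multiply by $d$ the evolution equation for each component of $W$. For example,

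$$d\,\partial_t(\sqrt m\,M_-)=-\varepsilon\nabla\cdot\mathcal F_--n_-E-(M_+-\varepsilon J)\times B+n_+J-QM_+,$$

$$d\,\partial_t(\gamma E)=\frac d\gamma(\nabla\times B-J),\qquad d\,\partial_tB=-\frac d\gamma\nabla\times(\gamma E).$$

Since $d/\gamma\le L$, all these equations have the form

$$d\,\partial_tW=\Phi_5(W)\nabla W+\Phi_6(W)(W,E,J).$$

Hence $\|ZW(0)\|_{H^{N-1}}\le Cd$.

By (3.2) and $d\le L\gamma$, the pair $(dE,dJ)$ is a uniformly bounded linear function of $W$. Therefore

$$ZW=\Phi_7(W)\nabla W+\Phi_8(W)W.$$

Apply $Z^k$, with $1\le k\le N-1$. Each resulting product contains a factor $Z^{k'}W$ or $\nabla Z^{k'}W$ with $1\le k'\le k$. Lemma 2.2 and induction give $\|Z^{k+1}W(0)\|_{H^{N-k-1}}\le Cd$. ∎

For part (ii) we start from an exact solution of the forced system and switch the residual force off slowly. The use of adiabatic switching to produce balanced data is known in geophysical fluid dynamics; see [10].

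*Proof of Theorem 1.2(ii).* Extend $n^*u^*$ and $E^*$ smoothly to negative times, by Seeley's extension [20]. Extend $n^*$ and $B^*$ by integrating the continuity equation and Faraday's law. For some $t_0>0$, this gives a reference flow on $[-t_0,T]$.

Let $(g^0,\varphi^0)$ be the forces (3.4) at the parameter value $(\varepsilon_*,0,m_*)$. They vanish for $t\ge0$, and $(g^a-g^0,\varphi^a-\varphi^0)=O(\delta)$ in every norm. Take a smooth function $\chi(t)$ equal to $1$ near $-t_0$ and to $0$ for $t\ge0$. Solve the forced system with

$$(g,\varphi)=(g^0,\varphi^0)+\chi\,(g^a-g^0,\varphi^a-\varphi^0),\qquad U(-t_0)=U^a(-t_0).$$

By uniqueness, $U=U^a$ for $t$ near $-t_0$, so $\mathcal E(-t_0)\le C$. Moreover $\varkappa\le C\delta$. Proposition 3.6 on $[-t_0,T]$ gives

$$\mathcal E(0)\le C,\qquad\|W(0)-W^a(0)\|\le C\delta.$$

For $t\ge0$ the forces vanish, so the time derivatives at $t=0$ are those computed from (1.1). Thus $U(0)$ has the required properties. ∎

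*Proof of Corollary 1.3.* The first assertion follows from Theorems 1.1 and 1.2(ii). For the second, take

$$n_{-,0}=n_0^*-\varepsilon\gamma^2\nabla\cdot E_0,\qquad M_{-,0}=n_0^*u_0^*-\varepsilon J_0.$$

Theorem 1.2(i) applies, and $\mathfrak e_0\le C\gamma$.

Interpolation between (1.8) and (1.9) gives the convergence of $(n_\pm,u_+,B)$ and $J$. Subtract the identities (3.3) for $U$ and $U^a$, and recall that $ZJ=O(d)$ in $L^2_TH^{N-1}$. This gives $E\to E^*$ in $L^2_TL^2$, and we interpolate with (3.21). ∎

### 3.5. Loss of uniform bounds

The mechanism is as follows. A shear flow across the magnetic field induces a charge $Q\approx-\gamma^2\nabla\cdot(u\times B)$. The electric field that drives the current then accelerates this charge along the field lines. This loses one derivative, at frequencies between $\gamma^{-2}$ and the inverse Debye length $(\varepsilon\gamma)^{-1}$.

*Proof of Theorem 1.4.* We may assume $d\le\varepsilon\le\gamma$. Let $\mathbf f_2=(\sin z,\cos z,0)$ and $\mathbf f_3=(0,0,1)$. Subscripts $1,2,3$ denote components in the positively oriented frame $(\mathbf f_1,\mathbf f_2,\mathbf f_3)$. Note that $\nabla\times\mathbf f_1=\mathbf f_1$.

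**Step 1: the data.** Consider states with $n_\pm=1$ in which every vector field is a $z$-independent multiple of $\mathbf f_1$. For these, (1.1) reduces exactly to

$$M_1'=0,\qquad B_1'=-E_1,\qquad\gamma^2E_1'=B_1-J_1,\qquad d^2J_1'=(1+m)(E_1-J_1).\tag{3.23}$$

By the implicit function theorem there is $s=1+O(\gamma^2)$ such that

$$M_1=0,\qquad(B_1,E_1,J_1)=\beta(t)\,(1,\ s,\ 1+\gamma^2s^2),\qquad\beta(t)=e^{-st},$$

solves (3.23). Call this solution $U^b$. It has $M_+^b=-mM_-^b=\varepsilon mJ^b/(1+m)$. Put

$$k=\lceil\gamma^{-3/2}\varepsilon^{-1/2}\rceil,\qquad a=k^{-N},\qquad\eta=\gamma+(\varepsilon/\gamma)^{1/2}\to0.$$

Then

$$\gamma^{-2}\le k,\qquad\gamma^2k\ge1/\eta,\qquad\varepsilon+d^2k+(\varepsilon\gamma k)^2+ka\le C\eta.$$

Our data are those of $U^b$, with $\sqrt\eta\,a\sin(kz)\,\mathbf f_2$ added to both velocities. They converge as stated, and $\mathcal E(0)$ is bounded by Theorem 1.2(i).

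Suppose that for some $T>0$, along a subsequence, the solutions exist on $[0,T]$ and

$$\|W\|_{L^\infty_TH^N}+\|J\|_{L^2_TH^N}\le C.\tag{3.24}$$

**Step 2: symmetries and linearization.** By uniqueness, the solution depends only on $(t,z)$, and $B_3=0$. The equations for such solutions are invariant under translations in $z$ and rotations about the $z$-axis. Hence all frame components are $2\pi/k$-periodic.

The equations and the data are also invariant under the rotation by $\pi$ about the $x_1$-axis. So the densities and the first components are even in $z$, while the second and third components are odd.

Split each component into its mean and its fluctuation. The mean state has the form considered in Step 1. By periodicity and (3.24), the fluctuation of $W$ is $O(a)$ in $L^2$ and $O(ka)$ in $H^1$, and that of $J$ is $O(a)$ in $L^2_TL^2$.

The terms of (1.4) and (1.5) that are at least quadratic in the fluctuations are therefore $O(ka^2)$ in $L^2_TL^1$. Here we use $\gamma^{-1}\le k$ for factors $E$, and (3.2) for factors $Q$. Terms linear in the fluctuations have zero mean. So the means solve (3.23), with errors $O(ka^2)$ in $L^2(0,T)$ in the first and last equations.

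For (3.23), the energy $\frac12\big(B_1^2+\gamma^2E_1^2+d^2J_1^2/(1+m)\big)$ has derivative $-J_1^2$. The same identity for the difference from $U^b$ shows that the means of $W-W^b$ and $J-J^b$ are $O(ka^2)$, in $L^\infty(0,T)$ and $L^2(0,T)$ respectively.

It follows that $U-U^b$ obeys the same bounds as the fluctuations. It therefore solves (1.4)–(1.5), linearized at $U^b$, up to errors $O(ka^2)$ in $L^2_TL^1$.

**Step 3: the mode $k$.** For a frame component $F$, put

$$\hat F(t)=\frac1{2\pi a}\int_0^{2\pi}(F-F^b)e^{-ikz}\,\mathrm dz.$$

Then $|\hat W|\le C$ and $\|\hat J\|_{L^2(0,T)}\le C$. Error terms in differential equations below are measured in $L^2(0,T)$. Gauss's law and Ampère's law give

$$\hat Q=i\gamma^2k\hat E_3,\qquad\hat J_3=-\gamma^2\hat E_3'.$$

Since $\gamma\hat E_3$ is bounded, an integration by parts gives

$$\int_0^t\beta\hat J_3=O(\gamma).\tag{3.25}$$

The horizontal part of the linearized flux in (1.4) is $d^2J^b(J-J^b)_3/(1+m)$. Its derivative contributes $O(d^2k)$. With $c_\pm=p_\pm'(1)$, equation (1.4) gives

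$$
\begin{aligned}
\hat M_1'&=is\gamma^2k\,\beta\hat E_3+O(\eta),\\
\hat M_2'&=\beta\hat J_3+O(\eta),\\
\hat M_3'+ik(c_+\hat n_++c_-\hat n_-)&=O(1).
\end{aligned}\tag{3.26}
$$

The third component of (1.5) gives

$$d^2\hat J_3'+i\varepsilon k(mc_+\hat n_+-c_-\hat n_-)=(1+m)(\hat E_3-\hat J_3)-\beta\hat M_2+O(\eta).$$

Write

$$mc_+\hat n_+-c_-\hat n_-=\mu(c_+\hat n_++c_-\hat n_-)+\mu'\varepsilon\hat Q,\qquad\mu=\frac{mc_+-c_-}{c_++c_-},\quad\mu'=\frac{(1+m)c_+c_-}{c_++c_-}.$$

Using the last equation of (3.26), we find

$$\big(1+m+\mu'\varepsilon^2\gamma^2k^2\big)\hat E_3=\beta\hat M_2+(1+m)\hat J_3+\big(d^2\hat J_3-\varepsilon\mu\hat M_3\big)'+O(\eta).\tag{3.27}$$

By (3.25) and (3.26), $\hat M_2(t)=\hat M_2(0)+O(\eta)$, where $\hat M_2(0)=(1+m)\sqrt\eta/(2i)$. Also $d^2\hat J_3-\varepsilon\mu\hat M_3=O(\varepsilon)$ uniformly in time, by (3.2). Multiply (3.27) by $\beta$, integrate, and use (3.25):

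$$\int_0^T\beta\hat E_3=\frac{\sqrt\eta}{2i}\int_0^T\beta^2+O(\eta).$$

The first equation of (3.26) now gives

$$|\hat M_1(T)|\ge c\,\gamma^2k\sqrt\eta\ge c/\sqrt\eta\to\infty.$$

This contradicts $|\hat W|\le C$, and the theorem follows. ∎
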